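\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\X}{\mathcal{X}'}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\tN}{\widetilde{\mathcal{N}}}
\newcommand{\tg}{\widetilde{\mathfrak{g}}}
\newcommand{\XT}{X^{\bullet}(T)}
\newcommand{\TGU}{\overline{T^*(G/U)}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
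\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\dv}{div}

\title[Crepant Partial Resolutions of the Nilpotent Cone]{A Short Proof that the Crepant Partial Resolutions of the Nilpotent Cone Are Hamiltonian Reductions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bellamy and Gannon that identifies the crepant projective partial resolutions of the nilpotent cone with the Hamiltonian reductions of the affine closure of $T^*(G/U)$ by a maximal torus. The proof rests on Kostant's description of the adjoint quotient and on Zariski's main theorem. It needs no vanishing theorem and no part of the minimal model program. The same argument proves their companion theorem on $\fg\times_{\ft/W}\ft$.
\end{abstract}

\maketitle

\section{Introduction}

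A conjecture of Bellamy, Craw and Schedler, described in \cite[\S1]{BG}, predicts that the crepant projective partial resolutions of a conic symplectic singularity are the Hamiltonian torus reductions of one affine variety. Bellamy and Gannon \cite{BG} proved this for the nilpotent cone. The purpose of this note is to prove their theorem by elementary means.

Throughout, $G$ is a simply connected complex semisimple group, with Borel subgroup $B=TU$, Weyl group $W$ and nilpotent cone $\N\subseteq\fg$. The Killing form identifies $\fg$ and $\ft$ with their duals. Put $R:=\cO(T^*(G/U))$ and $\TGU:=\Spec R$. The right action of $T$ on $G/U$ gives a grading $R=\bigoplus_{\lambda\in\XT}R_\lambda$ and a moment map $\overline{\mu}_T\colon\TGU\to\ft$. The GIT quotient and the Hamiltonian reduction at a character $\lambda$ are
\[
Z_\lambda:=\Proj\bigoplus_{n\ge0}R_{n\lambda}
\qquad\text{and}\qquad
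Y_\lambda:=\Proj\bigoplus_{n\ge0}\cO\big(\overline{\mu}_T^{-1}(0)\big)_{n\lambda},
\]
where $\overline{\mu}_T^{-1}(0)$ is the scheme-theoretic fiber.

\subsection{The main result}
A \textit{partial resolution} of a normal variety $X$ is a projective birational morphism $f\colon Y\to X$ from a normal variety, taken up to isomorphism over $X$. It is \textit{crepant} if $K_Y=f^*K_X$. We write $Y\ge Y'$ if there is a morphism $Y\to Y'$ over $X$. Such a morphism is unique, since it is determined on a dense open set.

The coroot hyperplanes divide $\XT_\R$ into the cones of the \textit{Weyl fan}, which we order by inclusion. Let $P_\lambda\supseteq T$ be the parabolic subgroup whose roots are the $\alpha$ with $\langle\lambda,\alpha^\vee\rangle\ge0$. It depends only on the cone $C$ containing $\lambda$ in its relative interior, and we also call it $P_C$. The map $C\mapsto P_C$ is an inclusion-reversing bijection onto the parabolic subgroups containing $T$. The faces of the dominant cone correspond to those containing $B$.

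For a parabolic subgroup $P$, let $\tN^P:=G\times^P(\fp\cap\N)$, with the reduced structure on $\fp\cap\N$. These are the varieties of Borho and MacPherson \cite{BM}. They range from $\tN:=\tN^B=T^*(G/B)$ to $\tN^G=\N$, and an inclusion $P\subseteq Q$ induces a map $\nu_P^Q\colon\tN^P\to\tN^Q$.

\begin{Theorem}[{\cite[Theorem 1.2]{BG}}]\label{main}\leavevmode
\begin{enumerate}
\item For dominant $\lambda\in\XT$ there are isomorphisms $Y_\lambda\cong\tN^{P_\lambda}$ over $\N$. Whenever $P_\lambda\subseteq P_{\lambda'}$, they identify the variation of GIT map $Y_\lambda\to Y_{\lambda'}$ with $\nu_{P_\lambda}^{P_{\lambda'}}$. In particular, $Y_\lambda$ depends only on the cone containing $\lambda$ in its relative interior.
\item The map $C\mapsto\tN^{P_C}$ is an isomorphism of posets from the faces of the dominant cone to the crepant partial resolutions of $\N$. In particular, each of the latter is some $Y_\lambda$.
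\end{enumerate}
\end{Theorem}

The reduction at $\lambda=0$ appears in work of Dancer, Kirwan and Swann \cite{DKS} for $\mathrm{SL}_n$, and follows from \cite[\S3.6]{GR} in general. The classification in (2) was first obtained by San Miguel Malaney \cite[Corollary 4.18]{SMM}.

The proof of (1) in \cite{BG} takes from Ginzburg and Riche \cite{GR} a base change theorem for sections of dominant line bundles and a set of generators for $R$. We keep the idea, used in \cite{BG}, of recognizing a quotient from an ample line bundle on a normal variety. However, we apply it to $Z_\lambda$ and then pass to the fiber over $0\in\ft$, after which neither result is needed.

For (2), both \cite{BG} and \cite{SMM} use the indexing of crepant partial resolutions by the cones of a Mori fan, which rests on \cite{BCHM,Na}. In \cite{BG} that fan is found by studying semistable loci, stabilizers, $\Q$-factoriality and contracted divisors. We replace all of this by Lemma \ref{sections} and the degree of a line bundle on one projective line for each simple root.

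These tools are classical. Moving an ample bundle between crepant models, as in Lemma \ref{sections}, is a standard device; see \cite[proof of Theorem 2.2]{FN}, \cite[\S5]{Ka} and \cite[\S1]{HK}. The projective lines are Steinberg's lines of type $\alpha$ \cite[\S3.10]{St}, and the movable cone of $\tN$ is known to be the dominant cone \cite[Example 11]{Na}. What we add is the observation that these tools suffice for the whole theorem.

\subsection{The deformed statement}
Let $P\supseteq T$ be a parabolic subgroup with Levi subgroup $L\supseteq T$, so that $\fp=\fl\oplus\fu_P$. Using the composite $\fp\to\fl\to\fl/\!/L=\ft/W_L$, set
\[
V_P:=G\times^P\big(\fp\times_{\ft/W_L}\ft\big).
\]
Thus $V_B=\tg:=G\times^B\fb$ and $V_G=\X:=\fg\times_{\ft/W}\ft$. For $P\subseteq Q$, the formula $[g,x,h]\mapsto[g,x,h]$ defines a map $\tilde\nu_P^Q\colon V_P\to V_Q$ over $\X$.

\begin{Theorem}[{\cite[Theorem 1.4]{BG}}]\label{main2}\leavevmode
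\begin{enumerate}
\item For dominant $\lambda\in\XT$ there are isomorphisms $Z_\lambda\cong V_{P_\lambda}$ over $\X$. Whenever $P_\lambda\subseteq P_{\lambda'}$, they identify the variation of GIT map $Z_\lambda\to Z_{\lambda'}$ with $\tilde\nu_{P_\lambda}^{P_{\lambda'}}$.
\item The map $C\mapsto V_{P_C}$ is an isomorphism of posets from the Weyl fan to the crepant partial resolutions of $\X$. For a face $C$ of the dominant cone and $w\in W$, it sends $wC$ to the composite $V_{P_C}\to\X\xrightarrow{\mathrm{id}\times w}\X$.
\end{enumerate}
\end{Theorem}

Section \ref{sec:main} proves Theorem \ref{main}, and Theorem \ref{main2}(1) along the way. Section \ref{sec:main2} proves Theorem \ref{main2}(2). Section \ref{sec:mori}, which is not used elsewhere, recovers the Mori fan of $\tN^P$. We do not treat the separate result of \cite{BG} on the singularities of $\overline{\mu}_T^{-1}(0)$.

\section{Notation}

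Varieties are integral and defined over $\C$. An open subset is \textit{big} if its complement has codimension at least two.

\subsection{Line Bundles}
If $\lambda\in\XT$ extends to a character of $P$, then $\cL_\lambda$ denotes the sheaf of sections of $G\times^P\C_{-\lambda}\to G/P$, and also its pullback to any scheme over $G/P$. We use three standard facts; see \cite[Part II]{Ja} and \cite[II.6]{Ha}.
\begin{enumerate}
\item[(L1)] The bundle $\cL_\lambda$ is very ample on $G/P_\lambda$.
\item[(L2)] If $Q_\alpha\supseteq B$ is the minimal parabolic subgroup attached to a simple root $\alpha$, then $\cL_\lambda$ has degree $\langle\lambda,\alpha^\vee\rangle$ on $Q_\alpha/B\cong\mathbb{P}^1$.
\item[(L3)] The map $\lambda\mapsto\cL_\lambda$ identifies $\XT$ with $\Pic(G/B)$, and hence with the Picard group of the total space of any vector bundle on $G/B$.
\end{enumerate}

The torus acts on $T^*(G/U)=G\times^U\fb$ by $[g,x]t=[gt,\Ad(t^{-1})x]$, and $R_\lambda$ consists of the functions with $f(mt)=\lambda(t)f(m)$. The projection $T^*(G/U)\to\tg$ is a $T$-torsor, so
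\begin{equation}\label{weights}
R_\lambda=\Gamma(\tg,\cL_\lambda).
\end{equation}
In particular, each $Z_\lambda$ is a scheme over $\X$. The moment map is the composite $T^*(G/U)\to\tg\to\X\to\ft$.

\subsection{Classical Results}\label{classical}
We need two further results from Lie theory.
\begin{enumerate}
\item[(K)] For a connected reductive group $L$, the map $\fl\to\fl/\!/L$ is flat and its scheme-theoretic fibers are normal varieties. The fiber over $0$ is the nilpotent cone $\N_L$. This is due to Kostant \cite[Theorems 0.7 and 0.8]{Ko}.
\item[(S)] The maps $\tN\to\N$ and $\tg\to\X$ are birational \cite[\S\S3.1--3.2]{CG}.
\end{enumerate}

From algebraic geometry we use the following textbook facts; see \cite{Ha} and \cite[\S23]{Ma}.
\begin{itemize}
\item The total space of a flat family of normal varieties over a smooth variety is a normal variety.
\item A rational map over $X$, from a normal variety to a variety proper over $X$, is defined on a big open set.
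\item Sections of a line bundle on a normal variety extend from big open sets. On a smooth variety, line bundles extend as well.
\item A quasi-finite birational morphism to a normal variety is an open immersion (Zariski's main theorem).
\item If $Y$ is projective over an affine variety and $\cA$ is ample, then $Y=\Proj\bigoplus_{n\ge0}\Gamma(Y,\cA^{\otimes n})$.
\end{itemize}

\section{Geometry of Crepant Partial Resolutions}

\subsection{The Varieties $V_P$ and $\tN^P$}

\begin{Lemma}\label{geometry}
Let $P\supseteq T$ be a parabolic subgroup.
\begin{enumerate}
\item The scheme-theoretic fiber of $V_P\to\ft$ over $0$ is $\tN^P$, and both $V_P$ and $\tN^P$ are normal varieties.
\item The maps $V_P\to\X$ and $\tN^P\to\N$ are partial resolutions. If $P=P_\lambda$, then $\cL_\lambda$ is very ample for both.
\end{enumerate}
\end{Lemma}

\begin{proof}
Over a translate $O$ of the big cell of $G/P$, the map $V_P\to\ft$ is the projection
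\[
O\times\fu_P\times(\fl\times_{\ft/W_L}\ft)\longrightarrow\ft .
\]
By (K), it is flat and its fibers are normal varieties. Hence $V_P$ is a normal variety, and so is its zero fiber $G\times^P(\N_L+\fu_P)$. This fiber is $\tN^P$, because an element of $\fp$ is nilpotent exactly when its component in $\fl$ is.

The variety $V_P$ is closed in $G\times^P(\fg\times\ft)\cong G/P\times\fg\times\ft$. This gives projectivity and, by (L1), very ampleness. For birationality we may choose $B$ inside $P$. The birational maps of (S) then factor through $V_P$ and $\tN^P$, whose dimensions $\dim\fg$ and $\dim\fg-\dim\ft$ do not depend on $P$. So all the factors are birational.
\end{proof}

\subsection{Sections on a Crepant Partial Resolution}\label{crepant}
Let $S\to X$ be either $\tN\to\N$ or $\tg\to\X$. Thus $S=G\times^BE$ with $E=\fu$ or $E=\fb$. The canonical bundle of $S$ is induced by the character $\det(\fg/\fb\oplus E)^*$ of $B$, which is trivial because the roots sum to zero. Fix a nowhere vanishing top form $\Omega$ on $S$, and view it as a rational form on $X$ and on every partial resolution of $X$.

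A proper birational morphism from $S$ to a normal variety $Y$ is an isomorphism over a big open subset of $Y$, so $\dv_Y\Omega=0$. Taking $Y=X$ gives $K_X=0$. Therefore a partial resolution $Y\to X$ is crepant if and only if $\dv_Y\Omega=0$.\footnote{The usual variants of the definitions give the same theorems. If $m\dv_Y\Omega$ is principal for some $m>0$, it is the divisor of a function without zeros or poles on $X$, and so it vanishes. Also, \cite{SMM} asks that partial resolutions be isomorphisms over the smooth locus of $X$. Over that locus $\Omega$ shows that $S\to X$ is \'etale, hence an isomorphism, and the same follows for $\tN^P$ and $V_P$.} Choosing $B$ inside $P$, we see that \textit{every $V_P$ and every $\tN^P$ is crepant}.

\begin{Lemma}\label{sections}
Let $Y\to X$ be a crepant partial resolution with a very ample line bundle $\cA$. Let $\phi\colon S^\circ\to Y$ be the birational map $S\dashrightarrow Y$ over $X$, on its domain of definition. Then $S^\circ$ is big in $S$, and $\phi^*\cA\cong\cL_\lambda|_{S^\circ}$ for some $\lambda\in\XT$. For any such $\lambda$, the global sections of $\cL_\lambda$ on $S$ have no common zero in $S^\circ$, and there is an isomorphism over $X$
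\[
Y\cong\Proj\bigoplus_{n\ge0}\Gamma(S,\cL_{n\lambda}).
\]
\end{Lemma}

\begin{proof}
The set $S^\circ$ is big because $Y\to X$ is proper. As $S$ is smooth, $\phi^*\cA$ extends to $S$, and (L3) provides $\lambda$.

Likewise, the inverse of $\phi$ is a morphism $\psi\colon Y^\circ\to S$ on some smooth big open subset $Y^\circ\subseteq Y$. Crepancy says that $\psi^*\Omega$ vanishes nowhere, so $\psi$ is \'etale. Being birational, it is an open immersion. Thus $\psi(Y^\circ)\subseteq S^\circ$, and $\phi\psi$ is the inclusion of $Y^\circ$ in $Y$. We obtain injections
\[
\Gamma(Y,\cA^{\otimes n})\xrightarrow{\ \phi^*\ }\Gamma(S^\circ,\cL_{n\lambda})\xrightarrow{\ \psi^*\ }\Gamma(Y^\circ,\cA^{\otimes n}).
\]
Their composite is bijective because $Y^\circ$ is big, so both are bijective. The middle term is $\Gamma(S,\cL_{n\lambda})$ because $S^\circ$ is big. Hence $\phi^*$ is an isomorphism of graded $\cO(X)$-algebras between the two section rings. The remaining claims follow, since $\cA$ is globally generated and ample.
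\end{proof}

For dominant $\lambda$, apply the lemma to $V_{P_\lambda}$ and $\tN^{P_\lambda}$ with $\cA=\cL_\lambda$. Here $\phi$ is $\tilde\nu_B^{P_\lambda}$ or $\nu_B^{P_\lambda}$, and $\phi^*\cL_\lambda=\cL_\lambda$. We get isomorphisms over $\X$ and $\N$ respectively:
\begin{equation}\label{models}
V_{P_\lambda}\cong\Proj\bigoplus_{n\ge0}\Gamma(\tg,\cL_{n\lambda}),
\qquad
\tN^{P_\lambda}\cong\Proj\bigoplus_{n\ge0}\Gamma(\tN,\cL_{n\lambda}).
\end{equation}

\section{Proof of Main Theorem}\label{sec:main}

\subsection{Identification of the Quotients}

\begin{proof}[Proof of Theorems \ref{main}(1) and \ref{main2}(1)]
Let $\lambda$ be dominant and $P:=P_\lambda$. By \eqref{weights} and \eqref{models}, $Z_\lambda\cong V_P$ over $\X$. Since $\cO(\ft)$ acts on $R$ through $R_0$, we have $\cO(\overline{\mu}_T^{-1}(0))_{n\lambda}=R_{n\lambda}\otimes_{\cO(\ft)}\C$. The formation of $\Proj$ commutes with arbitrary base change, so Lemma \ref{geometry}(1) gives
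\[
Y_\lambda=Z_\lambda\times_\ft\{0\}\cong V_P\times_\ft\{0\}=\tN^P .
\]

Now suppose that $P\subseteq P':=P_{\lambda'}$. We first check that the variation of GIT maps are defined, that is, that $\lambda$-semistable points of $\Spec R$ are $\lambda'$-semistable. By (L1), $\cL_{\lambda'}$ is generated on $V_P$ by finitely many sections $s_i$, which pull back to elements of $R_{\lambda'}$. Let $f\in R_{n\lambda}$ with $n>0$. On the affine open set $D_+(f)\subseteq V_P$ we can write $1=\sum s_it_i$ for sections $t_i$ of $\cL_{-\lambda'}$. For large $m$, each $f^mt_i$ extends to $V_P$ and so gives an element of $R$. Thus $f^m\in\sum s_iR$, and wherever $f$ is nonzero on $\Spec R$, so is some $s_i$.

The resulting map $Z_\lambda\to Z_{\lambda'}$ is a morphism of partial resolutions of $\X$. By uniqueness it is $\tilde\nu_P^{P'}$. Its restriction to the fibers over $0$, which is the variation of GIT map $Y_\lambda\to Y_{\lambda'}$, is therefore $\nu_P^{P'}$.
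\end{proof}

\subsection{Classification}

\begin{proof}[Proof of Theorem \ref{main}(2)]
We saw in \S\ref{crepant} that each $\tN^P$ is a crepant partial resolution of $\N$. Conversely, let $Y\to\N$ be any crepant partial resolution. Choose a very ample bundle on $Y$, and let $S^\circ\subseteq\tN$ and $\lambda$ be as in Lemma \ref{sections}.

We claim that $\lambda$ is dominant. For a simple root $\alpha$, the subspace $\fu_{Q_\alpha}$ is a hyperplane in $\fu$. So $D_\alpha:=G\times^B\fu_{Q_\alpha}$ is a divisor in $\tN$, and it meets the big open set $S^\circ$ in some point $[g,x]$. As $\fu_{Q_\alpha}$ is $Q_\alpha$-stable, this point lies on the line
\begin{equation}\label{line}
Q_\alpha/B\longrightarrow D_\alpha,\qquad qB\longmapsto[gq,\Ad(q^{-1})x].
\end{equation}
Some global section of $\cL_\lambda$ is nonzero at $[g,x]$, so $\cL_\lambda$ has nonnegative degree on this line. By (L2), $\langle\lambda,\alpha^\vee\rangle\ge0$, which proves the claim. Lemma \ref{sections} and \eqref{models} now give $Y\cong\tN^{P_\lambda}$ over $\N$.

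It remains to show that, for $P,Q\supseteq B$, we have $\tN^P\ge\tN^Q$ if and only if $P\subseteq Q$; this also gives injectivity. If $P\subseteq Q$, we have the map $\nu_P^Q$. Conversely, if $\tN^P\ge\tN^Q$, then $\nu_B^Q$ factors through $\nu_B^P$ by uniqueness. It therefore contracts the subvariety $P/B$ of the zero section $G/B$ to a point, which means that $P\subseteq Q$.
\end{proof}

\section{Proof of Theorem \ref{main2}}\label{sec:main2}

Only part (2) remains. We deduce it from the following extension of part (1) to all characters.

\begin{Proposition}\label{allweights}
For every $\lambda\in\XT$ we have $Z_\lambda\cong V_{P_\lambda}$ over $\X$. For parabolic subgroups $P,Q\supseteq T$, we have $V_P\ge V_Q$ if and only if $P\subseteq Q$.
\end{Proposition}

\begin{proof}
For $h\in\ft$, let $e_P(h):=[1,h,h]\in V_P$. This is a $T$-fixed point over $(h,h)\in\X$. The $G$-orbits of the points $(h,h)$ cover the dense open part of $\X$ lying over the regular elements of $\ft$. So, for general $h$, the point $(h,h)$ lies in the $G$-stable open set over which both $V_P$ and $V_Q$ map isomorphically. The $G$-equivariant birational map $V_P\dashrightarrow V_Q$ over $\X$ therefore sends $e_P(h)$ to $e_Q(h)$ for general $h$.

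If this map is a morphism, then by continuity it sends $e_P(0)$ to $e_Q(0)$. These points have stabilizers $P$ and $Q$, so $P\subseteq Q$. The converse is given by $\tilde\nu_P^Q$.

Now let $P=P_\lambda$, and apply Lemma \ref{sections} to $Y=V_P$ and $\cA=\cL_\lambda$. By \eqref{weights}, $V_P\cong Z_\sigma$ for a character $\sigma$ admitting an isomorphism $\phi^*\cL_\lambda\cong\cL_\sigma|_{S^\circ}$. The latter isomorphism is $G$-equivariant. Indeed, the two $G$-actions differ by an invertible function on $G\times S^\circ$ that equals $1$ on $\{1\}\times S^\circ$, and invertible functions on the semisimple group $G$ are constant. For general $h$ we have $\phi(e_B(h))=e_P(h)$, so $T$ acts on the fibers of the two bundles at $e_B(h)$ by $-\lambda$ and $-\sigma$. Hence $\sigma=\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}(2)]
Each $V_P$ is crepant by \S\ref{crepant}. By Lemma \ref{sections} and \eqref{weights}, every crepant partial resolution of $\X$ is some $Z_\lambda$. Proposition \ref{allweights} then gives the isomorphism of posets. Finally, if $\dot w\in G$ represents $w$, then $P_{wC}=\dot wP_C\dot w^{-1}$, and
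\[
[g,x,h]\longmapsto[g\dot w^{-1},\Ad(\dot w)x,wh]
\]
is an isomorphism $V_{P_C}\to V_{P_{wC}}$ covering $\mathrm{id}\times w$.
\end{proof}

\section{The Mori Fan of $\tN^P$}\label{sec:mori}

Bellamy and Gannon derive Theorem \ref{main} from a description of the Mori fan of each $\tN^P$ \cite[Theorem 5.9]{BG}. We have not needed it, but it too can be read off from the lines \eqref{line}. Let $P\supseteq B$, let $I$ be the set of simple roots of its Levi subgroup, and let $I^\perp\subseteq\XT$ consist of the characters vanishing on $\alpha^\vee$ for all $\alpha\in I$.

\begin{Proposition}
The variety $\tN^P$ is $\Q$-factorial, and $\lambda\mapsto\cL_\lambda$ is an isomorphism $I^\perp\to\Pic(\tN^P)$. Its nef and movable cones over $\N$ both equal the cone of dominant elements of $I^\perp_\R$, which is spanned by globally generated bundles. Thus $\tN^P\to\N$ is a relative Mori dream space, and its Mori fan consists of the faces of this cone.
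\end{Proposition}

\begin{proof}
Let $\nu:=\nu_B^P$. Since $\nu_*\cO_{\tN}=\cO_{\tN^P}$, pullback embeds $\Pic(\tN^P)$ in $\Pic(\tN)=\XT$. For $\alpha\in I$, the map $\nu$ contracts the lines \eqref{line}, which cover $D_\alpha$. So $D_\alpha$ is $\nu$-exceptional, and the image of $\nu^*$ lies in $I^\perp$. It equals $I^\perp$, since these characters extend to $P$.

We have $\Cl(\tN^P)_\Q=\XT_\Q/F$, where $F$ is spanned by the classes of the $\nu$-exceptional divisors. The class of $D_\alpha$ is $-\alpha$, as $\fu/\fu_{Q_\alpha}\cong\C_\alpha$, so $F\supseteq\Q I$. Also $F\cap I^\perp_\Q=0$, because $\Pic$ embeds in $\Cl$. As $\XT_\Q=\Q I\oplus I^\perp_\Q$, we get $F=\Q I$. Hence $\tN^P$ is $\Q$-factorial, and $\nu(D_\alpha)$ is a divisor for $\alpha\notin I$.

If $\cL_\lambda$ is movable and $\alpha\notin I$, then some power of $\cL_\lambda$ has a section that is not identically zero on $\nu(D_\alpha)$. Restricting to a line \eqref{line} gives $\langle\lambda,\alpha^\vee\rangle\ge0$, so $\lambda$ is dominant. The same lines show that $\lambda$ is dominant if $\cL_\lambda$ is nef, and zero if $\cL_\lambda$ is numerically trivial. Conversely, if $\lambda\in I^\perp$ is dominant, then $\cL_\lambda$ is globally generated by (L1), and so it is nef and movable.
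\end{proof}

\end{document}
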